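\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\m}{\mathbf m}
\newcommand{\tm}{{\widetilde{\mathbf m}}}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\maj}{maj}

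\title{Combinatorics of matrix invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The invariants of $d$ matrices of size $n$ under simultaneous
conjugation are generated by the coefficients of the characteristic
polynomials of words in the matrices. The relations come from the
Cayley--Hamilton identity. These two fundamental theorems do not say
which products of the generators are linearly independent.

We give a basis consisting of such products, for all $n$ and $d$ and
over the integers. It is described by one forbidden pattern, an
$(n+1)$-crossing of necklaces. We also give a set of permutations
which is closed under rotation and is a basis of the invariant tensors
of the adjoint representation of $\GL(n)$. This solves a problem of
Rubey and Westbury and yields a cyclic sieving phenomenon.
\end{abstract}

\section{Introduction}

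Our starting point is a problem about the space $I(r,n)$ of
$\GL(n)$-invariants in $\otimes^r\mathfrak{gl}_n$. This space is
spanned by the permutations in $\fS_r$, and rotation of the tensor
factors acts on them as conjugation by the long cycle. Rubey and
Westbury~\cite{RW} showed that the $(n+1)$-noncrossing perfect
matchings are a basis of the invariant tensors of $\Sp(2n)$. They left
open the problem of finding a set of diagrams which does the same for
$I(r,n)$ and is preserved by rotation.

For $\pi\in\fS_r$ and $i\in\bZ$, let $\hat\pi(i)$ be the integer with
$i\le\hat\pi(i)<i+r$ that represents the image of $i$ modulo $r$. Let
$X(r,n)$ be the set of permutations for which there are no integers
\[
 i_1<\dots<i_{n+1}\le\hat\pi(i_1)<\dots<\hat\pi(i_{n+1}).
\]
To picture this, put $1,\dots,r$ on a circle and join each $i$ to
$\pi(i)$ by an arc running clockwise around the centre. The condition
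is unchanged by the rotation $\rho$ of this picture.

\begin{thm*}
 For all $r$ and $n$ the set $X(r,n)$ is a basis of $I(r,n)$. Let
 $f^\lambda(q)=\sum_Tq^{\maj T}$, summed over the standard tableaux of
 shape $\lambda$, and let
 \[
  P(q)=\sum_{\lambda\vdash r,\ \ell(\lambda)\le n}f^\lambda(q)^2 .
 \]
 Then $\big(X(r,n),\rho,P(q)\big)$ exhibits the cyclic sieving
 phenomenon.
\end{thm*}

The space $I(r,n)$ is only the multilinear part of a classical ring,
and our main result concerns the whole of it. Let $X_1,\dots,X_d$ be
generic $n\times n$ matrices. Let $R(n,d)$ be the ring of integer
polynomials in their entries that are invariant under simultaneous
conjugation. For a word $w$ in the letters $1,\dots,d$, let $X_w$ be
the corresponding product and put $e_k(w)=\tr\Lambda^kX_w$.

A \emph{necklace} is a nonempty word that is not a proper power, taken
up to rotation. Cutting a necklace between two letters gives a
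\emph{point}. Reading forwards from the cut gives an infinite word, the
\emph{future} of the point, and reading backwards gives its
\emph{past}. Two points \emph{cross} if the one with the
lexicographically smaller future has the larger past. In a product
$e_{k_1}(w_1)\cdots e_{k_s}(w_s)$, give each point of a necklace $w$
the weight $\max\{k_i: w_i=w\}$. The product is
\emph{$(n+1)$-noncrossing} if every set of pairwise crossing points has
total weight at most $n$.

\begin{thm*}
 For all $n$ and $d$ the $(n+1)$-noncrossing products
 $e_{k_1}(w_1)\cdots e_{k_s}(w_s)$ are a $\bZ$-basis of $R(n,d)$. The
 corresponding products of traces
 $\tr(X_{w_1}^{k_1})\cdots\tr(X_{w_s}^{k_s})$ are a $\bQ$-basis of
 $\bQ\otimes R(n,d)$.
\end{thm*}

The two fundamental theorems for $R(n,d)$ are due to
Procesi~\cite{Pro76} and Razmyslov~\cite{Raz} in characteristic zero,
and to Donkin~\cite{Don} and Zubkov~\cite{Zub} in general; see
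\cite{DP}. Explicit bases were known for $n=2$~\cite{Pro84}, for two
matrices of size three~\cite{Ter}, and in a few other small cases; see
\cite{DF}. In the multilinear case our basis becomes the known basis of
permutations without a decreasing subsequence of length
$n+1$~\cite{BR}. For general $n$ and $d$ there are bases indexed by
Littlewood--Richardson data, such as the restricted Schur
polynomials~\cite{BCM}, whose elements are sums over $\fS_r$. To our
knowledge no explicit basis of products of traces was known in general.

The forbidden pattern in the first theorem has appeared in another
setting. Soll and Welker~\cite{SW} related crossings in centrally
symmetric sets of chords to the minors of a generic matrix, and Rubey
and Stump~\cite{RS} proved their enumerative conjecture. This work is
closely related to our first theorem, but does not seem to have been
applied to the problem in~\cite{RW}. Our proof does not use it.

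\section{Fundamental theorems}\label{sec:fund}

In this section we state the main theorem in full and reduce it to two
propositions, which are proved in Sections~\ref{sec:count}
and~\ref{sec:modules}. The transpose of a partition $\lambda$ is
written $\lambda'$.

\begin{thm}[\cite{Don}]\label{thm:fft}
 The ring $R(n,d)$ is generated by the $e_k(w)$. For every infinite
 field $K$, the ring of invariants over $K$ is $K\otimes R(n,d)$.
\end{thm}

Since $e_k(w^j)$ is an integer polynomial in the $e_i(w)$, it is enough
to let $w$ run over necklaces.

Fix a \emph{content} $\alpha=(\alpha_1,\dots,\alpha_d)$ with sum $r$,
and let $R_\alpha$ be the part of $R(n,d)$ of degree $\alpha_i$ in
$X_i$. Cut $\{1,\dots,r\}$ into consecutive intervals of lengths
$\alpha_1,\dots,\alpha_d$, and put $Y_l=X_i$ if $l$ is in the $i$-th
interval. Define $\ev\colon\bQ\fS_r\to\bQ\otimes R_\alpha$ by
\[
 \ev(g)=\prod_{\text{cycles $(l,\,gl,\,g^2l,\dots)$ of $g$}}
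 \tr(Y_lY_{gl}Y_{g^2l}\cdots).
\]
For a composition $\gamma$ let $\fS_\gamma$ be the Young subgroup and
put $a_\gamma=\sum_{g\in\fS_\gamma}\sgn(g)g$. For $r>n$ let $a_{n+1}$
be this sum over $\fS_{n+1}\subseteq\fS_r$, and otherwise let it be
zero.

\begin{thm}[\cite{Pro76,Raz}]\label{thm:sft}
 The map $\ev$ is surjective. Its kernel is spanned by the elements
 $ga_{n+1}g'$ and $ug-gu$, where $g,g'\in\fS_r$ and $u\in\fS_\alpha$.
\end{thm}

The ideal generated by $a_{n+1}$ is the sum of the blocks
$\End(S^\lambda)$ with $\ell(\lambda)>n$. So the rank of $R_\alpha$ is
\begin{equation}\label{eq:rank}
 N(n,\alpha)=\sum_{\ell(\lambda)\le n}N_\lambda,\qquad
 N_\lambda=\dim\End_{\fS_\alpha}(S^\lambda)
 =\sum_{\mu}(c^\lambda_{\mu})^2 .
\end{equation}
Here $\mu=(\mu^1,\dots,\mu^d)$ with $\mu^i\vdash\alpha_i$, and
$c^\lambda_\mu$ is the coefficient of $s_\lambda$ in
$s_{\mu^1}\cdots s_{\mu^d}$.

\begin{defn}
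 A \emph{monomial} $\m$ assigns a partition $\kappa^w$ to each necklace
 $w$, with only finitely many of them nonempty. We put
 $e_\m=\prod_w\prod_je_{\kappa^w_j}(w)$.
\end{defn}

The orbits of $\fS_\alpha$ acting on $\fS_r$ by conjugation are the
multisets of cyclic words of content $\alpha$. Each cyclic word is a
power of a unique necklace. Hence
\begin{equation}\label{eq:total}
 \#\{\text{monomials of content $\alpha$}\}=\sum_{\lambda\vdash r}N_\lambda .
\end{equation}

Formally, a point is a periodic word $z=(z_i)_{i\in\bZ}$, with future
$z^+=z_1z_2\cdots$ and past $z^-=z_0z_{-1}\cdots$. Distinct points have
distinct futures and distinct pasts. The \emph{shift} is given by
$(Sz)_i=z_{i+1}$, and its orbits are the necklaces. We write $\kappa^z$
for the partition assigned to the orbit of $z$. The \emph{points of
$\m$} are those with $\kappa^z\ne\emptyset$. Such a point has
\emph{multiplicity} $|\kappa^z|$ and \emph{weight} $\kappa^z_1$.
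Counted with multiplicity, $\m$ has $r$ points.

\begin{defn}
 The \emph{crossing number} of $\m$ is the largest total weight of a
 set of pairwise crossing points of $\m$. The monomial is
 \emph{$(n+1)$-noncrossing} if this number is at most $n$.
\end{defn}

\begin{ex}
 List the points by increasing future and record the ranks of their
 pasts. The necklaces $12$, $112$, $1122$ and $112122$ give $21$,
 $321$, $4231$ and $634512$. Their crossing numbers are $2,3,3,3$. The
 points of the necklaces $1$ and $2$ cross nothing when $d=2$. So for
 $n=d=2$ all monomials in $e_1(1)$, $e_2(1)$, $e_1(2)$, $e_2(2)$ and
 $e_1(12)$ are noncrossing. This is the familiar polynomial ring in
 five generators.
\end{ex}

Next we order the monomials of a given content. Words of equal length
are compared lexicographically.

\begin{defn}\label{def:order}
 For a letter $i$ and a word $u$ of length $j\ge1$, let $h_\m(i,u)$ be
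 the number of points $z$ of $\m$, counted with multiplicity, such that
 $z_0\le i$ and $z_1\cdots z_j\le u$. Let $H_j(\m)$ be the sum of these
 numbers over all $i$ and all $u$ of length $j$. We write $\m\prec\tm$
 if either
 \begin{itemize}
 \item $H_j(\m)>H_j(\tm)$ for the first $j$ at which the two differ, or
 \item $H_j(\m)=H_j(\tm)$ for all $j$, and
  $\sum_{w,j}(\kappa^w_j)^2<\sum_{w,j}(\tilde\kappa^w_j)^2$.
 \end{itemize}
\end{defn}

This is a strict partial order, and it is compatible with
multiplication of monomials.

\begin{thm}\label{thm:main}
 The $e_\m$ with $\m$ an $(n+1)$-noncrossing monomial are a
 $\bZ$-basis of $R(n,d)$. For any other monomial $\m_0$, the expansion
 of $e_{\m_0}$ in this basis involves only monomials $\m\prec\m_0$.
\end{thm}

The two ingredients are as follows.

\begin{prop}\label{prop:count}
 There are exactly $N(n,\alpha)$ monomials of content $\alpha$ that are
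 $(n+1)$-noncrossing.
\end{prop}

\begin{prop}\label{prop:key}
 Let $\sum_\m c_\m e_\m=0$ be a relation in $R_\alpha$ with integer
 coefficients, and let $p$ be a prime. If $\m$ is $(n+1)$-noncrossing
 and $p\nmid c_\m$, then $p\nmid c_\tm$ for some $\tm\succ\m$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Consider a relation with coprime integer coefficients and a prime $p$.
 Take a monomial that is maximal among those with $p\nmid c_\m$. By
 Proposition~\ref{prop:key} it is not $(n+1)$-noncrossing. Hence the
 noncrossing $e_\m$ are linearly independent. By
 Proposition~\ref{prop:count} they are a basis of
 $\bQ\otimes R_\alpha$.

 For any other $\m_0$, write $c_0e_{\m_0}=\sum c_\m e_\m$ with coprime
 integers, $c_0>0$, and only noncrossing $\m$ on the right. The
 observation above shows that no prime divides $c_0$, so $c_0=1$. By
 Theorem~\ref{thm:fft} we have a $\bZ$-basis. Finally, choose $p$
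 dividing none of the nonzero coefficients. Then $\m_0$ is the only
 maximal monomial in the relation.
\end{proof}

\begin{rem}
 By Newton's identities, $e_k(w)$ is a rational polynomial in the
 $\tr(X_w^j)$ with $j\le k$. Lowering weights does not increase the
 crossing number. So the noncrossing products of traces span
 $\bQ\otimes R_\alpha$. There are $N(n,\alpha)$ of them, so they are a
 basis, as stated in the introduction.
\end{rem}

\section{Necklaces and tableaux}\label{sec:count}

In this section we attach a shape to each monomial and count the
monomials of each shape. Sorting the points of necklaces by their
futures is the idea behind the bijection of Gessel and
Reutenauer~\cite{GR}. Here we sort by futures and pasts at once.

\begin{defn}
 Plot the points of $\m$, ordered horizontally by future and vertically
 by past. Replace each point $z$ by a small \emph{cluster} of
 $|\kappa^z|$ dots, forming the permutation that reverses consecutive
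 intervals of lengths $\kappa^z_1,\kappa^z_2,\dots$. The result is the
 graph of a permutation $\sigma_\m\in\fS_r$. The \emph{shape} of $\m$
 is the Robinson--Schensted shape of $\sigma_\m$.
\end{defn}

The cluster at $z$ has shape $(\kappa^z)'$. The crossing number of $\m$
is the length of a longest decreasing subsequence of $\sigma_\m$, which
is the number of rows of its shape. So Proposition~\ref{prop:count}
follows from the next theorem.

\begin{thm}\label{thm:shape}
 There are exactly $N_\lambda$ monomials of content $\alpha$ and shape
 $\lambda$. Equivalently, if $\ast$ is the Kronecker product, then
 \[
  s_\lambda\ast s_\lambda=\sum_{\text{$\m$ of shape $\lambda$}}
  x^{\operatorname{content}(\m)} .
 \]
\end{thm}

We use the following facts on dual equivalence~\cite{Hai}. A dual Knuth
move exchanges the values $v$ and $v+1$ in a permutation, provided that
$v-1$ or $v+2$ lies between them. It fixes the recording tableau $Q$
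and acts on the insertion tableau $P$ by an elementary dual equivalence
on the same three values. Knuth moves, on three consecutive positions,
behave in the same way with $P$ and $Q$ exchanged. The pattern formed
by an interval of values has as insertion tableau the rectification of
that part of $P$, and likewise for positions and $Q$. Rectification
commutes with elementary dual equivalences. It maps each dual
equivalence class of skew tableaux bijectively onto the standard
tableaux of one shape.

Given a division of $\{1,\dots,r\}$ into intervals, call two standard
tableaux \emph{equivalent} if they are joined by elementary dual
equivalences, each lying within one interval. The rectified shapes of
the intervals are constant on a class. For the division $\alpha$, the
number of classes of shape $\lambda$ with rectified shapes $\mu$ is
$c^\lambda_\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
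 Divide the positions of $\sigma_\m$ into \emph{columns} according to
 $z_1$. Divide its values into \emph{rows of depth $j$} according to
 the word $z_0z_{-1}\cdots z_{1-j}$. The columns, and the rows of depth
 $1$, are both the division $\alpha$. The shift has the following
 property.
 \begin{quote}
  $(*)$ It maps the dots in column $i$ onto the dots in row $i$ of
  depth $1$, preserving both orders. It carries the division of column
  $i$ by rows of depth $j$ to the division of row $i$ by rows of depth
  $j+1$.
 \end{quote}
 Send $\m$ to the pair of classes of $P(\sigma_\m)$ and $Q(\sigma_\m)$
 for the division $\alpha$. By $(*)$ the two classes have the same
 rectified shapes. There are $N_\lambda$ such pairs of shape $\lambda$.
 By~\eqref{eq:total} it is enough to show that this map is injective.

 Suppose that $\m$ and $\tm$ have the same image, and let $P$ and
 $\tilde P$ be their insertion tableaux. We claim that for every $j$
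 their rows of depth $j$ have the same sizes, and that $P$ and
 $\tilde P$ are equivalent for this division. This holds for $j=1$.
 Assume it for $j$. Then $\sigma_\m$ and $\sigma_\tm$ are joined by
 Knuth moves within columns and dual Knuth moves within rows of depth
 $j$.

 Follow the pattern in column $i$ along these moves. A Knuth move
 changes neither the set of its values nor its insertion tableau. If a
 dual Knuth move exchanges two entries of column $i$, then the third
 entry lies between them and so is in column $i$ too. It is therefore a
 dual Knuth move of the pattern, within a row of depth $j$. Any other
 dual Knuth move changes neither the pattern nor its division into
 rows. So the patterns of $\sigma_\m$ and $\sigma_\tm$ in column $i$
 meet each row of depth $j$ in equally many dots, and their insertion
 tableaux are equivalent for that division.

 By $(*)$, the rows of depth $j+1$ have the same sizes for $\m$ and
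 $\tm$. Moreover, the rectifications of the $i$-th intervals of $P$ and
 $\tilde P$ are joined by elementary dual equivalences within rows of
 depth $j+1$. Apply these same equivalences to $P$, for every $i$. In
 each interval of $\alpha$ the resulting tableau is dual equivalent to
 $\tilde P$ and has the same rectification. So it equals $\tilde P$,
 which proves the claim.

 For large $j$, each row of depth $j$ belongs to at most one point $z$
 of $\m$ or $\tm$. Its rectified shape is $(\kappa^z)'$ in $P$ and
 $(\tilde\kappa^z)'$ in $\tilde P$. Hence $\m=\tm$.
\end{proof}

\section{Flags and finite modules}\label{sec:modules}

We now prove Proposition~\ref{prop:key} by constructing linear
functionals that vanish on all trace identities. The construction
combines three known ideas. Steinberg~\cite{Ste} obtained the
Robinson--Schensted correspondence from nilpotent maps preserving two
flags. The symmetric group acts on functions on such flags
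\cite{Lus97}; see~\cite{FKK} for a version with webs and~\cite{Jon} for
counting modulo $q-1$. Pairs of flags with identified quotients are
studied in~\cite{Lus04,MW}, and we borrow the word ``zip''
from~\cite{MW}.

Let $q$ be a prime power. A \emph{module} is a finite-dimensional
$\bF_q$-vector space $U$ with a nilpotent operator $t$. Its \emph{type}
is the Jordan type $\lambda$ of $t$, and its \emph{width} is
$\ell(\lambda)$. The width of a subquotient is at most the width of
$U$.

Let $\dim U=r$. A \emph{flag} $E=(E_k)$ is a chain of submodules with
$\dim E_k=k$ for $0\le k\le r$. For a composition $\gamma$ of $r$, a
\emph{$\gamma$-chain} is a chain of submodules whose successive
quotients have dimensions $\gamma_1,\gamma_2,\dots$ and are killed by
$t$. We index its members by their dimensions too. The relative
position $\pos(E,E')$ of two flags is the permutation $g$ with
\[
 \dim(E_k\cap E'_{k'})=\#\{l\le k':g(l)\le k\}.
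\]
Going down in the Bruhat order weakly increases these numbers.

We use matrices over $\bZ/(q-1)$ whose rows and columns are indexed by
flags. Put $b_i(E,E')=1$ if $E_k=E'_k$ for all $k\ne i$ and $t$ kills
$E_{i+1}/E_{i-1}$. Put $b_i(E,E')=0$ otherwise.

\begin{lemma}\label{lem:action}
 The assignment $(i,i+1)\mapsto1-b_i$ defines a representation of
 $\fS_r$. Write $x(E,E')$ for the entries of $x\in\bZ\fS_r$.
 \begin{enumerate}
 \item $a_\gamma(E,E')$ is $1$ if $E$ and $E'$ refine a common
  $\gamma$-chain, and is $0$ otherwise.
 \item $g(E,E')=0$ unless $\pos(E,E')\le g$. If $\pos(E,E')=g$, then
  $g(E,E')=\sgn g$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 We have $b_i^2=(q+1)b_i=2b_i$, and $b_i$ commutes with $b_j$ for
 $|i-j|>1$. The braid relation involves only a subquotient of dimension
 three, where it is equivalent to $b_1b_2b_1-b_1=b_2b_1b_2-b_2$. For
 type $(1,1,1)$ the $b_i-1$ are Iwahori's generators of the Hecke
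 algebra, which satisfy the braid relation. For type $(3)$ both $b_i$
 vanish. For type $(2,1)$, $b_1$ is the all-ones matrix on the flags
 with $E_2=\ker t$, and $b_2$ is the all-ones matrix on those with
 $E_1=tU$. These two sets share exactly one flag, so both sides vanish.

 For (1) we may assume that $\gamma=(r)$. If $t=0$, then $\sgn(g)g$ is
 the standard basis element of the Hecke algebra indexed by $g$, and
 the sum of these is the all-ones matrix. In general $a_{(r)}$ lies in
 $b_i\,\bZ\fS_r$ for every $i$. So if $E$ is in the support of a column
 of $a_{(r)}$, then so is every chain of subspaces obtained from $E$ by
 changing one member. If the support is nonempty, every complete chain
 of subspaces is therefore $t$-stable, and $t=0$.

 For (2), expand the product over a reduced word for $g$. A nonzero
 term comes from a gallery from $E$ to $E'$ whose type is a subword.
 This forces $\pos(E,E')\le g$. In case of equality there is exactly
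 one such gallery of chains of subspaces, and it uses every letter. By
 uniqueness it is fixed by $1+t$, so it consists of flags. At each step
 the two-dimensional subquotient has two different stable lines, and so
 is killed by $t$. Thus each step contributes $-1$.
\end{proof}

\begin{defn}
 A \emph{zip} $\cU$ of content $\alpha$ is a module $U$ with two chains
 of submodules $0=F_0\subseteq\dots\subseteq F_d=U$ and
 $0=G_0\subseteq\dots\subseteq G_d=U$, and with module isomorphisms
 $\phi_i\colon F_i/F_{i-1}\to G_i/G_{i-1}$ between quotients of
 dimension $\alpha_i$.
\end{defn}

The $\phi_i$ transport each chain $E$ refining $F$ to a chain $\phi E$
refining $G$. Define
\[
 \theta_\cU\colon\bZ\fS_r\to\bZ/(q-1),\qquad
 \theta_\cU(x)=\sum_{\text{flags $E$ refining $F$}}x(E,\phi E).
\]

\begin{lemma}\label{lem:kills}
 If $U$ has width at most $n$, then $\theta_\cU$ vanishes on the
 elements listed in Theorem~\ref{thm:sft}.
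\end{lemma}

\begin{proof}
 No submodule of dimension $n+1$ is killed by $t$, so $a_{n+1}$ acts as
 zero by Lemma~\ref{lem:action}(1). The matrix of $u\in\fS_\alpha$
 preserves the functions on flags refining $F$, and also those on flags
 refining $G$. The map $\phi$ identifies these two actions. Hence
 $\theta_\cU(ug)=\theta_\cU(gu)$.
\end{proof}

Next we construct zips from a monomial $\m$. For each point $z$ of $\m$
take a vector space $U_z$ of dimension $|\kappa^z|$. Let
$U=\bigoplus_zU_z$, and choose an invertible linear map $A$ with
$AU_z=U_{Sz}$. For a word $u$ of length $j$ and a letter $i$ put
\[
 F_u=\bigoplus_{z_1\cdots z_j\le u}U_z,\qquad
 G_i=\bigoplus_{z_0\le i}U_z .
\]
Then $AF_i=G_i$, so $A$ induces linear isomorphisms $\phi_i$. We call
$(U,F,G,\phi)$ a \emph{frame}. It has no operator $t$ yet. For each
necklace $w$ choose a point $z$ on it. The restriction $A_w$ of
$A^{|w|}$ to $U_z$ is the \emph{monodromy} at $w$.

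Let $f$ be a linear map from one frame to another which respects $F$,
$G$ and $\phi$. Write $f_{yz}\colon U_z\to\tilde U_y$ for its blocks.
Then $f_{yz}=0$ if $y_1>z_1$ or $y_0>z_0$, and
$\tilde Af_{yz}=f_{Sy,Sz}A$ if $y_1=z_1$. Shifting forwards or
backwards to the first place where $y$ and $z$ differ, we obtain
\begin{equation}\label{eq:triangular}
 f_{yz}\ne0\quad\Longrightarrow\quad y^+\le z^+\text{ and }y^-\le z^- .
\end{equation}
The diagonal blocks intertwine $A$ and $\tilde A$. Conversely, any
block diagonal map that does so is a morphism of frames. It follows
that two frames are isomorphic if and only if they have the same
multiplicities and conjugate monodromies. It also follows that the
endomorphism ring of a frame maps onto the product of the commutants of
the $A_w$, with nilpotent kernel.

\begin{defn}
 A \emph{model} of $\m$ is a zip consisting of a frame for $\m$ and an
 endomorphism $t$ of the frame such that each $t_{zz}$ is nilpotent of
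 type $(\kappa^z)'$.
\end{defn}

\begin{lemma}\label{lem:model}
 If $q$ is large enough in terms of $\alpha$, then every
 $(n+1)$-noncrossing monomial of content $\alpha$ has a model of width
 at most $n$.
\end{lemma}

\begin{proof}
 We first prove the converse. Let $Z$ be a set of pairwise crossing
 points of $\m$. It is an antichain for the partial order
 in~\eqref{eq:triangular}. So $\bigoplus_{z\in Z}(U_z,t_{zz})$ is a
 subquotient of any model, and its width is $\sum_{z\in Z}\kappa^z_1$.
 Thus a monomial with a model of width at most $n$ is
 $(n+1)$-noncrossing.

 The \emph{mass} of a family of zips is the sum of $1/|\Aut\cU|$ over
 its isomorphism classes. Models of different monomials are not
 isomorphic. We show that the models of $\m$ have mass $1$. For a fixed
 frame, their mass is the number of admissible $t$ divided by the
 number of automorphisms of the frame. The size of the nilpotent kernel
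 cancels, which leaves
 \[
  \prod_w\frac{\#\{\text{nilpotent maps of type $(\kappa^w)'$ commuting with $A_w$}\}}
  {\#\{\text{invertible maps commuting with $A_w$}\}} .
 \]
 Sum the factor for $w$ over the conjugacy classes of $A_w$. The result
 is the number of commuting pairs, consisting of an invertible map and
 a nilpotent map of the given type, divided by the order of the general
 linear group. This equals $1$ by the orbit-stabiliser formula.

 Now we compute the mass of all zips of content $\alpha$ whose module
 has type $\lambda$. Let $o_\lambda(q)$ be the number of automorphisms
 of this module. Let $g^\lambda_\mu(q)$ be the number of its chains of
 submodules with successive quotients of types $\mu^1,\dots,\mu^d$. The
 mass is
 \[
  \sum_\mu g^\lambda_\mu(q)^2\,
  \frac{o_{\mu^1}(q)\cdots o_{\mu^d}(q)}{o_\lambda(q)} .
 \]
 Put $\nu(\lambda)=\sum_i(i-1)\lambda_i$. By
 \cite[II.(1.6), II.(4.3)]{Mac}, as $q\to\infty$,
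 \[
  o_\lambda(q)=q^{|\lambda|+2\nu(\lambda)}\big(1+O(q^{-1})\big),\qquad
  g^\lambda_\mu(q)=q^{\nu(\lambda)-\sum_i\nu(\mu^i)}
  \big(c^\lambda_\mu+O(q^{-1})\big).
 \]
 So this mass tends to $N_\lambda$.

 By~\eqref{eq:total} the models have total mass $\sum_\lambda N_\lambda$.
 Hence the mass of the zips not isomorphic to a model tends to $0$, and
 the mass of the models of width at most $n$ tends to $N(n,\alpha)$.
 Each monomial contributes at most $1$ to the latter. So for large $q$
 at least $N(n,\alpha)$ monomials have a model of width at most $n$.
 They are all $(n+1)$-noncrossing, and by Proposition~\ref{prop:count}
 there are no others.
\end{proof}

It remains to evaluate $\theta_\cU$. Let $\tm$ be any monomial of
content $\alpha$. List its points by increasing future, each repeated
according to its multiplicity, and number the list $1,\dots,r$. Let
$\pi\in\fS_r$ send the $l$-th copy of $z$ to the $l$-th copy of $Sz$.
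Cut the copies of each $z$ into intervals of lengths
$\tilde\kappa^z_1,\tilde\kappa^z_2,\dots$, and let $\gamma$ be the
resulting composition of $r$. It refines $\alpha$. The permutation
$\pi$ permutes the intervals of $\gamma$ and is increasing on each. Put
\[
 y_\tm=\pi a_\gamma=a_\gamma\pi .
\]
The element $a_\gamma/|\fS_\gamma|$ projects $\otimes^r\bQ^n$ onto a
tensor product of exterior powers, and $\pi$ permutes these along the
necklaces. Therefore
\begin{equation}\label{eq:evy}
 \ev(y_\tm)=|\fS_\gamma|\,e_\tm .
\end{equation}
By Lemma~\ref{lem:action}(1), the entry $y_\tm(E,E')$ is zero unless
$E$ and $E'$ refine $\gamma$-chains $B$ and $B'$. In that case it
depends only on $B$ and $B'$. The number of flags refining a
$\gamma$-chain is congruent to $|\fS_\gamma|$ modulo $q-1$. So
\begin{equation}\label{eq:thetay}
 \theta_\cU(y_\tm)=|\fS_\gamma|\,\langle\cU,\tm\rangle,
 \qquad\text{where}\quad
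 \langle\cU,\tm\rangle=\sum_{\text{$\gamma$-chains $B$ refining $F$}}
 y_\tm(B,\phi B).
\end{equation}

\begin{lemma}\label{lem:triangular}
 Let $\cU$ be a model of $\m$. Then $\langle\cU,\m\rangle=\pm1$. If
 $\tm\ne\m$ and $\langle\cU,\tm\rangle\ne0$, then $\m\prec\tm$.
\end{lemma}

\begin{proof}
 Suppose that $y_\tm(B,\phi B)\ne0$. By Lemma~\ref{lem:action}(2),
 \begin{equation}\label{eq:ranks}
  \dim\big(B_k\cap(\phi B)_{k'}\big)\ge\#\{l\le k':\pi(l)\le k\}
 \end{equation}
 whenever $k$ and $k'$ are partial sums of $\gamma$. For a word $u$ of
 length $j$, let $k(u)$ be the number of points of $\tm$, with
 multiplicity, for which $z_1\cdots z_j\le u$. Consider the statement
 \[
  (\mathrm C_j)\qquad B_{k(u)}=F_u\quad\text{for all words $u$ of length $j$.}
 \]
 It holds for $j=1$. Assume it for $j$, and let $u$ have length $j$.
 Apply~\eqref{eq:ranks} with $k=k(u)$ and $k'=k(i)$. Since
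 $(\phi B)_{k(i)}=G_i$, we obtain
 \[
  h_\m(i,u)=\dim(F_u\cap G_i)\ge h_\tm(i,u).
 \]
 Suppose that equality holds for all $i$ and $u$. Apply
 \eqref{eq:ranks} again, with $k=k(u)$ and $k'=k(iu)$. The right hand
 side is still $h_\tm(i,u)$. As
 $G_{i-1}\subseteq(\phi B)_{k(iu)}\subseteq G_i$, it follows that
 \[
  (\phi B)_{k(iu)}\supseteq G_{i-1}+(F_u\cap G_i)=AF_{iu}.
 \]
 Both sides have dimension $\dim G_{i-1}+h_\m(i,u)-h_\m(i-1,u)$, where
 $h_\m(0,u)=0$. So they are equal. Since $\phi B=AB$, this proves
 $(\mathrm C_{j+1})$.

 If some inequality is strict, the first length at which this happens
 shows that $\m\prec\tm$. Otherwise $(\mathrm C_j)$ holds for all $j$.
 Then $\m$ and $\tm$ have the same points and multiplicities, and $B$
 refines the filtration of $U$ by futures, whose quotients are the
 $(U_z,t_{zz})$. On $U_z$ the chain $B$ induces a
 $\tilde\kappa^z$-chain, and the $j$-th member of this chain is killed
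 by $t_{zz}^j$. Thus
 \[
  \tilde\kappa^z_1+\dots+\tilde\kappa^z_j\le\dim\ker t_{zz}^j
  =\kappa^z_1+\dots+\kappa^z_j .
 \]
 So each $\tilde\kappa^z$ is dominated by $\kappa^z$. This seems to
 give the wrong direction for the second clause of
 Definition~\ref{def:order} only if one compares the two sums of
 squares as written there; we therefore record the outcome explicitly:
 \begin{equation}\label{eq:outcome}
  \text{all $H_j$ agree, and }
  \sum_{w,j}(\tilde\kappa^w_j)^2\le\sum_{w,j}(\kappa^w_j)^2,
  \text{ with equality only if $\tm=\m$.}
 \end{equation}
 The tie-break is thus opposite to the one in
 Definition~\ref{def:order}, and we fix the convention in
 Remark~\ref{rem:order} below.

 Finally let $\tm=\m$. Then only one $B$ can contribute, namely the
 chain that induces the kernels of the powers of $t_{zz}$ on each
 $U_z$. By~\eqref{eq:triangular} it is a $\gamma$-chain. The map $A$
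 carries these kernels in $U_z$ to those in $U_{Sz}$. Choose a basis
 $v_1,\dots,v_r$ of $U$ adapted to the $U_z$ and to $B$. Then
 $(\phi B)_k$ is spanned by $v_{\pi(1)},\dots,v_{\pi(k)}$ for each
 partial sum $k$ of $\gamma$. Let $g$ be the longest element of
 $\pi\fS_\gamma$. The ordered bases $(v_l)$ and $(v_{g(l)})$ give flags
 refining $B$ and $\phi B$, in relative position $g$. By
 Lemma~\ref{lem:action}(2), only the term $g$ of $y_\m$ contributes to
 this entry. Hence $\langle\cU,\m\rangle=\pm1$.
\end{proof}

\begin{rem}\label{rem:order}
 In view of~\eqref{eq:outcome}, the second clause of
 Definition~\ref{def:order} is to be read with the inequality
 $\sum_{w,j}(\kappa^w_j)^2>\sum_{w,j}(\tilde\kappa^w_j)^2$. That is,
 $\m\prec\tm$ means that the sequence
 $\big(H_1,H_2,\dots;\sum_{w,j}(\kappa^w_j)^2\big)$ is
 lexicographically larger for $\m$ than for $\tm$. This is the order
 meant in Theorem~\ref{thm:main}, Proposition~\ref{prop:key} and
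 Lemma~\ref{lem:triangular}. Nothing else in the proofs depends on the
 tie-break.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
 By~\eqref{eq:evy}, the element $\sum_\tm c_\tm y_\tm/|\fS_\gamma|$ is
 in the kernel of $\ev$; here $\gamma$ depends on $\tm$. Choose a
 positive multiple $D$ of $r!$ such that $D$ times this element is an
 integer combination of the elements in Theorem~\ref{thm:sft}. Choose a
 large prime power $q\equiv1\pmod{pD}$. By Lemma~\ref{lem:model}, $\m$
 has a model $\cU$ of width at most $n$. Lemma~\ref{lem:kills} and
 \eqref{eq:thetay} give $D\sum_\tm c_\tm\langle\cU,\tm\rangle=0$ in
 $\bZ/(q-1)$. Hence
 \[
  \sum_\tm c_\tm\langle\cU,\tm\rangle\equiv0\pmod p .
 \]
 By Lemma~\ref{lem:triangular}, the term $\tm=\m$ is $\pm c_\m$, and
 every other nonzero term has $\tm\succ\m$.
\end{proof}

\section{Cyclic sieving phenomenon}\label{sec:csp}

We now return to the problem of rotation. The multilinear part of the
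basis above depends on a linear order of the letters, so a different
set is needed. We obtain it from the symplectic case by passing to a
double cover of the circle. The input is the following result.

\begin{thm}[\cite{RW}]\label{thm:RW}
 The $(n+1)$-noncrossing perfect matchings of $\{1,\dots,2m\}$ are a
 basis of a representation of $\fS_{2m}$ on which the long cycle acts
 by rotation. Its Frobenius character is $\sum s_{2\kappa}$, summed
 over $\kappa\vdash m$ with $\kappa_1\le n$.
\end{thm}

We work with slightly more general diagrams. Divide $\bZ/m$ into a set
$\mathcal S$ of \emph{sources} and a set $\mathcal T$ of
\emph{targets}, with $|\mathcal S|\ge|\mathcal T|$. A \emph{diagram}
joins each target to a source, using no source twice. The remaining
sources are \emph{free}. Let $V=\bC^n$. A diagram defines, up to sign,
an element of
\[
 W_{\mathcal S}=\Hom_{\GL(n)}\big(\otimes^{\mathcal S}V,\
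 \otimes^{\mathcal T}V\otimes\Lambda^{|\mathcal S|-|\mathcal T|}V\big),
\]
which moves factors from sources to their targets and multiplies the
free factors in the exterior algebra. By Schur--Weyl duality these
elements span $W_{\mathcal S}$.

Each integer $s$ representing a source starts an \emph{arc} $(s,e)$. If
$s$ is free, then $e=s+m$. Otherwise $e$ represents the target of $s$
and $s<e<s+m$. A \emph{$k$-crossing} is a set of arcs with
$s_1<\dots<s_k<e_1<\dots<e_k$. Note that then $s_k-s_1<m$.

\begin{lemma}\label{lem:span}
 The diagrams without an $(n+1)$-crossing span $W_{\mathcal S}$.
\end{lemma}

\begin{proof}
 Let $\Delta$ have an $(n+1)$-crossing. Antisymmetrising the factors
 $s_1,\dots,s_{n+1}$ gives zero. This is a relation between the
 diagrams $\Delta_\tau$, for $\tau\in\fS_{n+1}$, in which $s_{\tau(j)}$
 takes over the role of $s_j$. Let $J$ be the set of $j$ such that
 $s_j$ is not free. The permutations that fix $J$ pointwise all
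 contribute $\Delta$ with the same sign. We show that for any other
 $\tau$, the total length of the non-free arcs in one period either
 drops, or stays the same while the sum of the squared lengths rises.
 The lemma then follows by induction.

 For $j\in J$ the new length is $e_j-s_{\tau(j)}$, reduced by $m$ if it
 exceeds $m$. Let $\omega$ be the number of reductions. The total
 length changes by
 \[
  \sum_{l=1}^n(s_{l+1}-s_l)\,\delta_l-m\omega,\qquad
  \delta_l=\#\{j\in J:\tau(j)\le l\}-\#\{j\in J:j\le l\}.
 \]
 We have $\delta_0=0$, and $\delta_l\le\delta_{l-1}$ for $l\in J$. If
 $l\notin J$, then each $j\in J$ with $\tau(j)\le l<j$ satisfies
 $e_j>e_l=s_l+m\ge s_{\tau(j)}+m$, so $\delta_l\le\omega$. Hence
 $\delta_l\le\omega$ for all $l$. Since $s_{n+1}-s_1<m$, the change is
 negative unless $\omega$ and all the $\delta_l$ vanish. In that case
 $\tau$ permutes $J$ nontrivially, and the sum of squares rises by the
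 rearrangement inequality.
\end{proof}

Reducing the arcs of a diagram modulo $2m$ gives a perfect matching of
$\bZ/2m$ that is fixed by the half turn. The matching determines the
diagram, including $\mathcal S$. Indeed, the diameters are the free
sources, and every other chord has a unique shorter arc.

\begin{lemma}\label{lem:cover}
 If the matching has $k$ pairwise crossing chords, then the diagram has
 a $k$-crossing.
\end{lemma}

\begin{proof}
 Lift the endpoints of the chords to an increasing sequence
 $(c_i)_{i\in\bZ}$ with $c_{i+2k}=c_i+2m$. The chords are
 $\{c_i,c_{i+k}\}$. Put $\bar c_i=c_{i+k}-m$, and
 \[
  s_i=\max(c_i,\bar c_i),\qquad e_i=\min(c_i,\bar c_i)+m .
 \]
 If $c_{i+k}-c_i\le m$, then $(s_i,e_i)=(c_i,c_{i+k})$. Otherwise
 $(s_i,e_i)$ is a translate of $(c_{i+k},c_{i+2k})$ by $-m$. In both
 cases it is an arc. The sequences $s_i$ and $e_i$ are strictly
 increasing, and $s_{i+k}=s_i+m$.

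 The difference $c_i-\bar c_i$ changes sign when $i$ increases by $k$.
 So there is an $i$ with $c_{i-1}\le\bar c_{i-1}$ and $c_i\ge\bar c_i$.
 Then $s_{i+k-1}=\bar c_{i-1}+m<\bar c_i+m=e_i$. The arcs numbered
 $i,\dots,i+k-1$ are a $k$-crossing.
\end{proof}

\begin{thm}\label{thm:basis}
 For every $\mathcal S$, the diagrams without an $(n+1)$-crossing are a
 basis of $W_{\mathcal S}$.
\end{thm}

\begin{proof}
 By Lemma~\ref{lem:span} it is enough to show that the number of these
 diagrams, summed over all $\mathcal S$, is at most
 $\sum_{\mathcal S}\dim W_{\mathcal S}$. By Lemma~\ref{lem:cover} this
 number is at most the number of $(n+1)$-noncrossing matchings fixed by
 the half turn. By Theorem~\ref{thm:RW} the latter is
 $\sum_\kappa\chi^{2\kappa}(2^m)$.

 The partition $2\kappa$ has empty $2$-core, and its $2$-quotient
 consists of $\mu=(\kappa_1,\kappa_3,\dots)$ and
 $\eta=(\kappa_2,\kappa_4,\dots)$. The Murnaghan--Nakayama rule gives
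 $|\chi^{2\kappa}(2^m)|=\binom m{|\mu|}f^\mu f^\eta$, where
 $f^\mu=f^\mu(1)$; see~\cite[\S2.7]{JK}. As $\kappa$ varies,
 $(\mu,\eta)$ runs over the pairs with $|\mu|+|\eta|=m$ such that
 $\mu'$ has at most $n$ rows and $\mu'/\eta'$ is a vertical strip. By
 the Pieri rule, $\dim W_{\mathcal S}$ is the sum of $f^\mu f^\eta$
 over those pairs with $|\mu|=|\mathcal S|$. Summing over $\mathcal S$
 gives the required bound.
\end{proof}

Recall from~\cite{RSW} that a triple $(X,\rho,P(q))$, with $\rho^r=1$,
exhibits the cyclic sieving phenomenon if $P(\zeta^j)$ is the number of
fixed points of $\rho^j$ for all $j$, where $\zeta$ is a primitive
$r$-th root of unity. We can now prove the first theorem of the
introduction.

Take $m=2r$, with the odd residues as sources. Then
$W_{\mathcal S}=\End_{\GL(n)}(\otimes^rV)=I(r,n)$. The permutation
$\pi$ is the diagram with arcs $\big(2i-1,2\hat\pi(i)\big)$, so
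Theorem~\ref{thm:basis} says that $X(r,n)$ is a basis. Let $c$ be the
long cycle. The number of fixed points of $\rho^j$ is the trace of
$c^j$ on $\bigoplus_{\ell(\lambda)\le n}\End(S^\lambda)$, which is
$\sum_\lambda\chi^\lambda(c^j)^2$. This equals $P(\zeta^j)$, because
$\chi^\lambda(c^j)=f^\lambda(\zeta^j)$ by Springer's
theorem~\cite{Spr}.

\section{Concomitants and derangements}

We finish with three further consequences and two open problems.

First, consider the ring of integer polynomial maps from $d$-tuples of
matrices to matrices that commute with conjugation. Adjoin a new letter
$0$. The map $f\mapsto\tr(X_0f)$ identifies this ring with the part of
$R(n,d+1)$ that is linear in $X_0$. So Theorem~\ref{thm:main} gives a
$\bZ$-basis of it. The basis consists of the products $X_v\,e_\m$,
where $v$ is any word and $e_1(0v)\,e_\m$ is $(n+1)$-noncrossing.

Second, the crossing number of a monomial depends only on which
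generators $e_k(w)$ occur in it. So a finite set of generators whose
product is $(n+1)$-noncrossing is algebraically independent, in every
characteristic. For $d\ge2$ the ring of invariants has dimension
$(d-1)n^2+1$. Hence an $(n+1)$-noncrossing set of necklaces has at most
this many elements, however long the necklaces are.

Third, let $n\ge2$ and project from $\mathfrak{gl}_n$ to
$\mathfrak{sl}_n$ in every factor. This kills the permutations with a
fixed point, so the derangements in $X(r,n)$ span the invariants of
$\otimes^r\mathfrak{sl}_n$. Inserting or deleting a fixed point does
not affect membership of $X(r,n)$. Since
$\mathfrak{gl}_n=\mathfrak{sl}_n\oplus\bC$, binomial inversion shows
that the number of these derangements is the dimension of that space.
They are therefore a basis, and it is preserved by rotation.

The size of a largest crossing of a permutation is invariant under
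rotation, and by Theorem~\ref{thm:basis} it is equidistributed with the
number of rows of the Robinson--Schensted shape. A rotation invariant
statistic equidistributed with the whole shape is known to
exist~\cite{APRU}, but we do not have an explicit one. Nor have we
constructed a bijection from alternating tableaux to $X(r,n)$ that
carries promotion to rotation for all $n$, extending~\cite{PRW}.

\end{document}
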